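\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}

\title[Sample eigenvalues from generalized spikes]{A short proof of the limit theorem for sample eigenvalues from distant generalized spikes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the generalized spiked population model, finitely many population eigenvalues lie apart from an otherwise arbitrary spectrum. Bai and Yao found the almost sure limits of the sample eigenvalues attached to distant spikes. Their proof rests on the two theorems of Bai and Silverstein on spectral gaps and exact separation. We give a short proof, under the same assumptions, that uses neither theorem. The observations are inserted one at a time into a Hermitian matrix, and three traces of its inverse show that no eigenvalue changes sign. Beyond elementary linear algebra and probability, the only input is the standard moment bound for a quadratic form.
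\end{abstract}

\maketitle

\section{Introduction}

Consider an infinite array $(w_{ij})_{i,j\ge1}$ of i.i.d.\ standardized complex variables with a finite fourth moment, and let $Z_n$ be its corner with $p$ rows and $n$ columns, where $p=p(n)$ and $p/n\to y>0$. To a nonrandom, nonnegative definite $p\times p$ matrix $T_p$ is attached the sample covariance matrix
\[
S_n=\frac1n\,T_p^{1/2}Z_nZ_n^*T_p^{1/2}.
\]
When the empirical spectral distribution (ESD) of $T_p$ has a limit $H$, that of $S_n$ has a limit too \cite{MP,S95}. This says nothing about any finite group of eigenvalues.

For $T_p=I$, the extreme eigenvalues were located by Yin, Bai and Krishnaiah \cite{YBK} and by Bai and Yin \cite{BYin}. Johnstone \cite{J} proposed to let a fixed number of population eigenvalues, the \emph{spikes}, differ from one. Baik, Ben Arous and P\'ech\'e \cite{BBP} found a phase transition in this model for complex Gaussian data, and Baik and Silverstein \cite{BaikS} obtained the almost sure limits for general data. Bai and Yao \cite{BY} then allowed an arbitrary $H$. Their main theorem \cite[Theorem 4.1]{BY} involves an explicit function $\psi$: if a spike $\al$ satisfies $\psi'(\al)>0$, the sample eigenvalues with the same ranks as $\al$ converge almost surely to $\psi(\al)$. The spike may lie in an interior gap of the population spectrum.

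The deduction in \cite{BY} is brief because the work is done by two long papers of Bai and Silverstein. The first \cite{BS98} shows, by fine estimates of Stieltjes transforms near the real axis, that gaps of the limiting spectrum contain no sample eigenvalue. The second \cite{BS99} builds on it to count the eigenvalues on each side of a gap. Both use the norm bound of \cite{YBK} and the description of the limiting support in \cite{SC}. Local laws \cite{KY,MM} and comparisons with free probability \cite{BBvH,BvH} also give access to spectral gaps. They yield much more information, through longer arguments.

The purpose of this note is to prove the theorem of Bai and Yao without any of these results. We obtain the eigenvalue count directly, at a single real point. It is the number of positive eigenvalues of a Hermitian matrix $D_n$, which we reach from a nonrandom matrix $D_0$ by inserting one observation at a time. Along the way, $n^{-1}\tr D_i^{-1}$ is nearly constant, and $n^{-1}\tr D_i^{-2}$ follows the equation $b'=b^2$ from the initial value $1-\psi'(\al)$. The solution is finite up to time one exactly when $\psi'(\al)>0$. Gronwall's inequality then bounds the trace of a high power of $D_i^{-1}$, so no eigenvalue can reach zero. No limiting spectral distribution, complex spectral parameter or bound on $\|Z_n\|$ is needed.

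Several ingredients have earlier sources. Following a real resolvent through rank-one updates is the barrier method of Batson, Spielman and Srivastava \cite{BSS}, brought to sample covariance matrices by Srivastava and Vershynin \cite{SV}. With it, Chafa\"i and Tikhomirov \cite{CT} recovered both spectral edges for $T_p=I$, in probability, and they asked whether it extends to other $T_p$. Our interpolation is of the kind introduced for ridge regression by Cheng and Montanari \cite{CM} and developed by Cheng \cite{C26} to obtain deterministic equivalents. It is a discrete form of the method of characteristics, for which see von Soosten and Warzel \cite{vSW}. High trace moments of a resolvent are used to locate spectra in \cite{BBvH,BvH}. What we add is a way to run the interpolation at a real point inside a gap, where the matrices are indefinite, so that it controls itself and preserves the inertia.

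The model is described in \S\ref{sec:model}. The eigenvalue count is proved in \S\ref{sec:spectrum}, and the theorem is derived from it in \S\ref{sec:as}. Two elementary lemmas are collected in \S\ref{sec:lemmas}. The further results of \cite{BY}, on close spikes and on fluctuations, are not treated here.

\section{Generalized spiked population model}\label{sec:model}

We adopt the setting of \cite{BY}. The population matrix is
\[
T_p=\begin{pmatrix}\Sigma&0\\0&V_p\end{pmatrix},
\]
with nonrandom, nonnegative definite blocks. The block $\Sigma$ has fixed size $M$ and fixed eigenvalues $\al_1>\dots>\al_K>0$, with multiplicities $n_1,\dots,n_K$. The eigenvalues of $V_p$ are denoted by $\beta_{n,j}$. Write $\Gamma_H$ for the support of a measure $H$, and $d(x,A)$ for the distance from $x$ to $A$. The assumptions are as follows.
\begin{enumerate}
\item[(a)] The complex variables $w_{ij}$ are i.i.d., with $\E w_{11}=0$, $\E|w_{11}|^2=1$ and $\E|w_{11}|^4<\infty$.
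\item[(b)] $p/n\to y\in(0,\infty)$.
\item[(c)] The ESD $H_n$ of $T_p$ tends weakly to a probability measure $H$.
\item[(d)] $\sup_p\|T_p\|<\infty$.
\item[(e)] $\max_j d(\beta_{n,j},\Gamma_H)\to0$.
\end{enumerate}
For positive $\al\notin\Gamma_H$, put
\[
\psi(\al)=\al+y\al\int\frac{t}{\al-t}\,dH(t),\qquad\text{so that}\qquad
\psi'(\al)=1-y\int\frac{t^2}{(\al-t)^2}\,dH(t).
\]

\begin{defi}
An eigenvalue $\al_k$ of $\Sigma$ is a \emph{generalized spike} when $\al_k\notin\Gamma_H$. It is \emph{distant} when, in addition, $\psi'(\al_k)>0$.
\end{defi}

For a Hermitian matrix $A$, let $\la_1^A\ge\la_2^A\ge\cdots$ be its eigenvalues and $N(A,x)$ the number of those strictly greater than $x$. Whatever the size of $A$, we write $\av A=n^{-1}\tr A$.

\section{The spectrum of a large sample covariance matrix}\label{sec:spectrum}

In this section $n$ is fixed. We take $\kappa\ge1$ and $p\le\kappa n$, and $Z$ is a $p\times n$ matrix of i.i.d.\ copies of a complex variable $w$ with
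\begin{equation}\label{eq:w}
\E w=0,\qquad \E|w|^2=1,\qquad \E|w|^4\le\kappa,\qquad |w|\le\kappa n^{1/3}.
\end{equation}

\subsection{A known bound for quadratic forms}

If $u$ is a column of $Z$, $A$ is a nonrandom $p\times p$ matrix and $l\ge2$, then
\[
\E|u^*Au-\tr A|^l\le C_l\Big\{\big(\E|w|^4\,\tr AA^*\big)^{l/2}+\E|w|^{2l}\,\tr\big[(AA^*)^{l/2}\big]\Big\}.
\]
This standard consequence of Burkholder's inequalities holds for any vector with i.i.d.\ standardized complex entries \cite[Lemma 2.7]{BS98}. By \eqref{eq:w} we have $\E|w|^{2l}\le\kappa(\kappa n^{1/3})^{2l-4}$. Hence $x=u/\sqrt n$ satisfies
\begin{equation}\label{eq:quad}
\E\,x^*Ax=\av A,\qquad \E\big|x^*Ax-\av A\big|^l\le C_{l,\kappa}\big(n^{-1/3}\|A\|\big)^l .
\end{equation}
Apart from the independence of the columns, this is all we use about $Z$.

\subsection{Exact separation at one point}

Let $T$ be a nonrandom, nonnegative definite $p\times p$ matrix, and let $S=n^{-1}T^{1/2}ZZ^*T^{1/2}$. Denote by $\psi_n$ the function $\psi$ built from $p/n$ and the ESD of $T$. With $B=T(T-\al I)^{-1}$,
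\[
\psi_n(\al)=\al\,(1-\av B),\qquad \psi_n'(\al)=1-\av{B^2}.
\]

\begin{prop}\label{prop}
Let $0<\de<1$, and let $\al>0$ satisfy $d(\al,\spec T)\ge\de\al$ and $\psi_n'(\al)\ge\de$. Then
\[
\PP\big\{N(S,\psi_n(\al))\ne N(T,\al)\big\}\le Cn^{-2},
\]
where $C$ depends only on $\kappa$ and $\de$.
\end{prop}

\begin{proof}
All constants below, including those in $O(\cdot)$, depend only on $\kappa$ and $\de$. We may assume that $n$ exceeds such a constant.

The eigenvalues $t/(t-\al)$ of $B$ have modulus at most $1+1/\de$, and none lies in $(0,1)$. Thus $B\le B^2$, and
\[
c:=1-\av B\ge 1-\av{B^2}\ge\de .
\]
In particular $\psi_n(\al)=c\al>0$, so the kernel of $T$, on which $S$ also vanishes, contributes to neither count. From now on all matrices act on the range of $T$, where $T$ is invertible. Let $x_1,\dots,x_n$ be the orthogonal projections onto this range of the columns of $Z/\sqrt n$. They satisfy \eqref{eq:quad}, as one sees by extending $A$ by zero.

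Define
\[
D_i=I-\al T^{-1}+\sum_{h=1}^{i}\Big(\frac1c\,x_hx_h^*-\frac1n I\Big),\qquad 0\le i\le n,
\]
and write $Q_i=D_i^{-1}$ when the inverse exists. Then $Q_0=B$ and $T^{1/2}D_nT^{1/2}=c^{-1}(S-c\al I)$. By Sylvester's law of inertia,
\[
N(D_0,0)=N(T,\al),\qquad N(D_n,0)=N(S,\psi_n(\al)).
\]
We must show that these two numbers agree.

Put $L=n^{1/30}$. Starting from the sure event $\Om_0$, we define events $\Om_0\supset\Om_1'\supset\Om_1\supset\dots\supset\Om_n'\supset\Om_n$. Let $\Om_i'$ be the part of $\Om_{i-1}$ on which $Q_{i-1}$ exists and $\|Q_{i-1}\|\le L$. On $\Om_i'$ set, omitting the index $i$,
\[
R=(D_{i-1}-n^{-1}I)^{-1}=Q_{i-1}(I-n^{-1}Q_{i-1})^{-1},\qquad q_j=x_i^*R^jx_i .
\]
Then $\|R\|\le2L$ and $\|R-Q_{i-1}\|\le2L^2/n$. Let $\Om_i$ be the part of $\Om_i'$ on which
\[
|q_j-\av{R^j}|\le L^{-3}\qquad\text{for } j=1,2,3 .
\]
Both $\Om_i'$ and $R$ are determined by $x_1,\dots,x_{i-1}$. So \eqref{eq:quad} with $l=75$ and Markov's inequality give
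\begin{equation}\label{eq:bad}
\PP(\Om_i'\setminus\Om_i)\le C\big(L^6n^{-1/3}\big)^{75}=Cn^{-10}.
\end{equation}

The passage from $D_{i-1}=R^{-1}+I/n$ to $D_i=R^{-1}+x_ix_i^*/c$ is described by Lemma~\ref{lem:step}. If $c+q_1>0$, then $D_i$ is invertible, $N(D_i,0)=N(D_{i-1},0)$, and with $\theta=1/(c+q_1)$,
\begin{equation}\label{eq:step}
\tr Q_i^j-\tr Q_{i-1}^j=j\big(\av{R^{j+1}}-\theta q_{j+1}\big)+W_j+O\big(n^{-1}L^2\av{|R|^j}\big)
\end{equation}
for each fixed $j$. Here $W_1=0$ and $W_2=\theta^2q_2^2$. For even $j\ge4$ we have $W_j=O(1+q_j)$ as long as $\theta$ and $q_2$ are $O(1)$.

\medskip\noindent\emph{Step 1: the first two traces.}
Put
\[
a_i=\av{Q_i}-\av B,\qquad b_i=\av{Q_i^2},\qquad f_i=\Big(1+\de-\big(1+\tfrac\de2\big)\tfrac in\Big)^{-1}\in\Big[\frac12,\frac2\de\Big].
\]
We claim that on $\Om_i$ the matrix $D_i$ is invertible, and
\begin{equation}\label{eq:claim}
N(D_i,0)=N(D_0,0),\qquad |a_i|\le L^{-2},\qquad b_i\le f_i .
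\end{equation}
This holds for $i=0$, since $b_0\le1-\de\le f_0$. Assume it for all indices below $i$, and work on $\Om_i$. As $c+\av B=1$,
\[
c+q_1=1+a_{i-1}+O(L^{-3})>0,\qquad q_2=b_{i-1}+O(L^{-3}).
\]
So $D_i$ is invertible, the first part of \eqref{eq:claim} holds, and
\begin{equation}\label{eq:theta}
\theta-1=O(|a_{i-1}|+L^{-3})=O(L^{-2}),\qquad q_2=O(1).
\end{equation}
Also $|q_3|\le\|R\|q_2=O(L)$. Taking $j=1$ and $j=2$ in \eqref{eq:step}, we find
\begin{align*}
n(a_i-a_{i-1})&=(1-\theta)q_2+O(L^{-3})=O(|a_{i-1}|+L^{-3}),\\
n(b_i-b_{i-1})&=2(1-\theta)q_3+\theta^2q_2^2+O(L^{-3})=b_{i-1}^2+O(L^{-1}).
\end{align*}
The first relation holds at all earlier steps as well, with the same constant. Since $a_0=0$, it gives $|a_i|+L^{-3}\le(1+C/n)^iL^{-3}\le L^{-2}$. For the second, note that $n(f_i-f_{i-1})=(1+\de/2)f_if_{i-1}\ge f_{i-1}^2+\de/8$. Therefore
\[
b_i\le f_{i-1}+n^{-1}\big(f_{i-1}^2+CL^{-1}\big)\le f_i ,
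\]
and the claim is proved.

\medskip\noindent\emph{Step 2: a high power.}
Let $r=120$ and $\phi_i=\E[\one_{\Om_i}\tr Q_i^r]$. On $\Om_i$, \eqref{eq:theta} gives $|(1-\theta)q_{r+1}|\le|1-\theta|\,\|R\|\,q_r\le Cq_r$. Hence, by \eqref{eq:step} with $j=r$,
\[
\tr Q_i^r\le\tr Q_{i-1}^r+C\big(1+q_r+\av{R^r}\big)+rY,\qquad Y=\av{R^{r+1}}-q_{r+1}.
\]
On $\Om_i'$, and conditionally on $x_1,\dots,x_{i-1}$, the variable $q_r\ge0$ has mean $\av{R^r}\le2^rn^{-1}\tr Q_{i-1}^r$. The variable $Y$ has conditional mean zero and conditional second moment $O(L^{2r+2})$. By the Cauchy--Schwarz inequality and \eqref{eq:bad},
\[
\big|\E[\one_{\Om_i}Y]\big|=\big|\E[\one_{\Om_i'\setminus\Om_i}Y]\big|\le CL^{r+1}n^{-5}\le C .
\]
The other terms are nonnegative, so for them we may enlarge $\Om_i$ to $\Om_i'$. This yields $\phi_i\le(1+C/n)\phi_{i-1}+C$. As $\phi_0=\tr B^r\le Cn$, we get $\phi_i\le Cn$ for all $i\le n$.

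\medskip\noindent\emph{Step 3: conclusion.}
On $\Om_{i-1}\setminus\Om_i'$, the matrix $Q_{i-1}$ exists by Step 1, and $\tr Q_{i-1}^r>L^r=n^4$. By Step 2 this event has probability at most $Cn^{-3}$. Adding \eqref{eq:bad} and summing over $i$, we obtain $\PP(\Om_n)\ge1-Cn^{-2}$. On $\Om_n$ we have $N(D_n,0)=N(D_0,0)$ by \eqref{eq:claim}.
\end{proof}

\section{Almost sure limits of the sample eigenvalues from distant spikes}\label{sec:as}

Let $\nu_k=N(T_p,\al_k)$, which may depend on $n$. For large $n$, a generalized spike $\al_k$ occupies the ranks $\nu_k+1,\dots,\nu_k+n_k$ in the spectrum of $T_p$.

\begin{thm}[Bai and Yao {\cite[Theorem 4.1]{BY}}]\label{thm}
Under \textup{(a)--(e)}, if $\al_k$ is a distant spike, then almost surely
\[
\la^{S_n}_{\nu_k+j}\longrightarrow\psi(\al_k),\qquad j=1,\dots,n_k .
\]
\end{thm}

\begin{proof}
Take $\widehat Z_n$ and $\sigma_n\to1$ from Lemma~\ref{lem:trunc}, and define $\widehat S_n$ from $\widehat Z_n$ as $S_n$ is defined from $Z_n$. Weyl's inequality for singular values and (d) give
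\[
\max_{j\le p}\Big|\big(\la_j^{S_n}\big)^{1/2}-\sigma_n\big(\la_j^{\widehat S_n}\big)^{1/2}\Big|
\le\|T_p\|^{1/2}\,\frac{\|Z_n-\sigma_n\widehat Z_n\|}{\sqrt n}\longrightarrow0\quad\text{a.s.}
\]
It is therefore enough to treat $\widehat S_n$.

For small $\ep>0$, the interval $[\al_k-2\ep,\al_k+2\ep]$ lies in $(0,\infty)\setminus\Gamma_H$, and $\psi'>0$ on it. By (e), for large $n$ the only eigenvalues of $T_p$ in it are the $n_k$ copies of $\al_k$. The points $\al^\pm=\al_k\pm\ep$ are then at distance at least $\ep$ from $\spec T_p$ and from $\Gamma_H$, and
\[
N(T_p,\al^+)=\nu_k,\qquad N(T_p,\al^-)=\nu_k+n_k .
\]
The functions $t\mapsto t/(\al^\pm-t)$ are bounded and continuous on $\{t:|t-\al^\pm|\ge\ep\}$. Hence (b) and (c) imply $\psi_n(\al^\pm)\to\psi(\al^\pm)$ and $\psi_n'(\al^\pm)\to\psi'(\al^\pm)>0$.

Proposition~\ref{prop} thus applies at $\al^+$ and $\al^-$ for large $n$, with $\kappa$ and $\de$ independent of $n$. By the Borel--Cantelli lemma, almost surely for all large $n$,
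\[
\psi_n(\al^-)<\la^{\widehat S_n}_{\nu_k+n_k}\le\la^{\widehat S_n}_{\nu_k+1}\le\psi_n(\al^+).
\]
Let $n\to\infty$, and then let $\ep\to0$ along a sequence.
\end{proof}

\subsection{Johnstone's model and the null case}

When $V_p=I$ we have $\psi(\al)=\al+y\al/(\al-1)$, and $\al_k$ is distant exactly when $|\al_k-1|>\sqrt y$. For these spikes, Theorem~\ref{thm} gives the limits found in \cite{BaikS}.

When $T_p=I$, the same argument can be run at any $\al>1+\sqrt y$, and for $y<1$ at any $\al\in(0,1-\sqrt y)$. Letting $\al$ tend to $1\pm\sqrt y$ gives, almost surely,
\[
\limsup\la_1^{S_n}\le(1+\sqrt y)^2,\qquad \liminf\la_p^{S_n}\ge(1-\sqrt y)^2\quad(y<1).
\]
So these bounds of \cite{YBK,BYin} follow from the proof above.

\section{Lemmas}\label{sec:lemmas}

The first lemma is deterministic.

\begin{lemma}\label{lem:step}
Let $R$ be an invertible Hermitian matrix with $\|R\|\le n/2$, let $x$ be a vector, and put $q_j=x^*R^jx$. Suppose that $c>0$ and $c+q_1>0$, and put $\theta=1/(c+q_1)$. Then $R^{-1}+I/n$ and $R^{-1}+xx^*/c$ are invertible and have the same number of positive eigenvalues. Their respective inverses $Q$ and $\widetilde Q$ satisfy, for $j\ge1$,
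\[
\Big|\tr\widetilde Q^j-\tr Q^j-j\big(\av{R^{j+1}}-\theta q_{j+1}\big)-W_j\Big|\le C_j\,n^{-1}\|R\|^2\av{|R|^j},
\]
where $W_1=0$, $W_2=\theta^2q_2^2$, and for even $j\ge4$,
\[
|W_j|\le2^j(1+\theta)^j(1+q_2)^j(1+q_j).
\]
\end{lemma}

\begin{proof}
For $0\le s\le1$, the matrix $R^{-1}+sI/n$ is invertible because $\|R\|\le n/2$. So is $R^{-1}+sxx^*/c$, whose determinant is $(1+sq_1/c)\det R^{-1}$. By continuity, both have as many positive eigenvalues as $R^{-1}$.

An eigenvalue $\rho$ of $R$ corresponds to the eigenvalue $\rho/(1+\rho/n)$ of $Q$, whose $j$-th power is $\rho^j-j\rho^{j+1}/n+O_j(|\rho|^{j+2}/n^2)$. Summing over $\rho$,
\[
\tr Q^j=\tr R^j-j\av{R^{j+1}}+O_j\big(n^{-1}\|R\|^2\av{|R|^j}\big).
\]
By the Sherman--Morrison formula, $\widetilde Q=R-\theta vv^*$ with $v=Rx$. Expanding the $j$-th power,
\[
\tr\widetilde Q^j=\tr R^j-j\theta q_{j+1}+W_j ,
\]
where $W_j$ collects the terms with $s\ge2$ factors $vv^*$. This gives $W_1$ and $W_2$. In general there are fewer than $2^j$ such terms, each of the form
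\[
(-\theta)^s\prod_{h=1}^s v^*R^{e_h}v,\qquad e_h\ge0,\quad e_1+\dots+e_s=j-s .
\]
Let $j\ge4$ be even. Since $v^*v=q_2$ and $v^*|R|^{j-2}v=q_j$, H\"older's inequality in an eigenbasis of $R$ gives
\[
|v^*R^ev|\le q_2^{\,1-e/(j-2)}\,q_j^{\,e/(j-2)},\qquad 0\le e\le j-2 .
\]
Each term is therefore at most $\theta^sq_2^{s-\tau}q_j^\tau$ in modulus, where $\tau=(j-s)/(j-2)\in[0,1]$. The bound on $W_j$ follows.
\end{proof}

The second lemma removes the large entries of $Z_n$. It rests on their sparsity, a device familiar from heavy-tailed matrices (see for instance \cite{ABP}).

\begin{lemma}\label{lem:trunc}
Under \textup{(a)} and \textup{(b)}, there are a constant $\kappa$, numbers $\sigma_n\to1$ and $p\times n$ matrices $\widehat Z_n$ such that, for large $n$, the entries of $\widehat Z_n$ are i.i.d.\ and satisfy \eqref{eq:w}, and
\[
n^{-1/2}\|Z_n-\sigma_n\widehat Z_n\|\longrightarrow0\quad\text{a.s.}
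\]
\end{lemma}

\begin{proof}
Let $\mu_n$ and $\sigma_n^2$ be the mean and variance of $w_{11}\one\{|w_{11}|\le n^{1/3}\}$. Then $\sigma_n\to1$ and $|\mu_n|\le\E|w_{11}|^4/n$. Give $\widehat Z_n$ the entries
\[
\sigma_n^{-1}\big(w_{ij}\one\{|w_{ij}|\le n^{1/3}\}-\mu_n\big),
\]
which satisfy \eqref{eq:w} for a suitable $\kappa$ and large $n$. The difference $Z_n-\sigma_n\widehat Z_n$ is the sum of a constant matrix, of norm $|\mu_n|\sqrt{pn}=O(1)$, and the matrix $U_n$ with entries $w_{ij}\one\{|w_{ij}|>n^{1/3}\}$.

Each entry of $U_n$ is nonzero with probability $O(n^{-4/3})$. The probability that some row or column has seven or more nonzero entries is thus $O(n\cdot n^7\cdot n^{-28/3})=O(n^{-4/3})$, which is summable. The norm of a matrix is at most the largest of its absolute row and column sums. Hence, almost surely for large $n$,
\[
\|U_n\|\le6\max_{i\le p,\,j\le n}|w_{ij}| .
\]
Finally, for every $\ep>0$, the finite fourth moment gives
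\[
\sum_{i,j\ge1}\PP\{|w_{ij}|^2>\ep\max(i,j)\}\le\sum_{m\ge1}2m\,\PP\{|w_{11}|^2>\ep m\}<\infty .
\]
By the Borel--Cantelli lemma and (b), the maximum above is $o(\sqrt n)$ almost surely.
\end{proof}

\end{document}
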